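\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MC}{\mathcal{M}^\circ}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Subordination for unbounded variables]{Subordination convolutions of unbounded operator-valued random variables}
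\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Liu proved that the subordination functions for free additive convolutions and free convolution powers of bounded operator-valued random variables are reciprocal Cauchy transforms. We remove the boundedness assumption. For regular selfadjoint operators on Hilbert modules over any unital $C^*$-algebra, no other hypothesis is needed, and free, s-free and all tree-independent sums are selfadjoint on the intersection of the domains. For operators affiliated with von Neumann algebras, we give necessary and sufficient conditions for the subordination functions to exist, and we show that they are reciprocal Cauchy transforms whenever they exist. It suffices that the masses at infinity of the two summands add up to less than $1$, and this bound is optimal. In a tracial probability space, the result holds for all sums and all real powers $t>1$ if the subordination functions are allowed to take affiliated values.
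\end{abstract}
\maketitle

\section{Introduction}

\subsection{Subordination in $\C$-valued probability}
Write $F_\mu$ for the reciprocal Cauchy transform of a probability measure $\mu$ on $\mathbb R$. By the work of Voiculescu \cite{V93} and Biane \cite{Biane}, any two probability measures satisfy
$$F_{\mu_1\boxplus\mu_2}(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z$$
for certain analytic self-maps $\omega_1,\omega_2$ of $\C^+$. Belinschi and Bercovici \cite{BB07} obtained these maps as attracting fixed points. Nevanlinna's theorem shows that each $\omega_j$ is itself the reciprocal Cauchy transform of a probability measure. This defines the subordination convolution, or s-free additive convolution, which Lenczewski \cite{Len} realized as the distribution of a sum of operators in the compactly supported case.

For unbounded operators, one must first show that the sum has a spectral measure. Essential selfadjointness is known for free sums \cite{BV} and for Boolean and monotone sums \cite{Franz}. All these operations, including the s-free one, are among the tree convolutions of Jekel and Liu \cite{JL}. Davis, Jekel and Wang extended tree convolutions to arbitrary probability measures by complex analysis, and asked whether they come from sums of unbounded selfadjoint operators \cite[Section 8]{DJW}.

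\subsection{Operator valued probability}
Now replace $\C$ by a unital $C^*$-algebra $\B$, and put $h_X(b)=F_X(b)-b$. The subordination functions of two free random variables solve
\begin{equation}\label{system}
\omega_1=b+h_{X_2}(\omega_2),\qquad \omega_2=b+h_{X_1}(\omega_1).
\end{equation}
For bounded variables, see Voiculescu \cite{V00} in the tracial case and Belinschi, Mai and Speicher \cite{BMS} in general. If $\alpha=1+\eta$ with $\eta:\B\to\B$ completely positive, the subordination function for the free convolution power with exponent $\alpha$ solves
\begin{equation}\label{power}
\omega=b+\eta(h_X(\omega));
\end{equation}
see \cite{ABFN}. Liu \cite{Liu} proved that, for bounded variables, the solutions of (\ref{system}) and (\ref{power}) at all matrix levels are the reciprocal Cauchy transforms of s-free sums. Subordination for conditional expectations was later obtained without a trace in \cite{BB22,CJ}, also for bounded variables.

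The unbounded theory is less complete. Williams \cite{Wi} constructed the $R$-transform of affiliated operators when $\dim\B<\infty$, and showed that this approach fails in infinite dimensions. Belinschi and Vinnikov \cite[Section 6]{BVi} treated (\ref{power}) as a fixed point problem, under additional hypotheses on $X$ and on the algebra it generates with $\B$. Belinschi, Yin and Zhong \cite[Section 3]{BYZ} solved (\ref{system}), in the form needed for Brown measures, in two cases: when $\dim\B<\infty$, and when one variable is bounded and the Cauchy transform of the other has strictly negative imaginary part. These fixed point arguments produce analytic functions, but not random variables having those functions as transforms. The scalar appeal to Nevanlinna's theorem is not readily available either, since the Cauchy transform on the matricial upper half-plane no longer determines the distribution \cite{Wi}.

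We work directly with the operators. The relevant quantity is the \emph{mass at infinity}
\begin{equation}\label{delta}
\delta(X)=\lim_{y\to\infty}\big\|\E[X^2(y^2+X^2)^{-1}]\big\|\in[0,1].
\end{equation}
It vanishes for every regular selfadjoint operator on a Hilbert $C^*$-module. For an operator affiliated with a von Neumann algebra it equals $\lim_{r\to\infty}\|\E[1_{\{|X|>r\}}]\|$, and $F_X$ exists as a $\B$-valued function exactly when $\delta(X)<1$. Our results are as follows.

\begin{enumerate}
\item The system (\ref{system}) is defined and solvable if and only if $\Dom X_1\cap\Dom X_2$, in the free product, contains a vector $v$ with $\ip{\xi}{v}=1$. In that case the free sum and both s-free sums are selfadjoint without taking closures, and $\omega_1,\omega_2$ are the reciprocal Cauchy transforms of the s-free sums. The condition holds if $\delta(X_1)+\delta(X_2)<1$ (Theorem \ref{main}).
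\item There is a similar criterion and realization for (\ref{power}). The condition holds if $\|\alpha\|\delta(X)<1$ (Theorem \ref{powers}). In particular, both of Liu's realization theorems hold for all regular selfadjoint operators.
\item Both numerical bounds are optimal. When $\delta(X_1)+\delta(X_2)=1$, the sums may fail to be densely defined (Proposition \ref{sharp}).
\item In a tracial $W^*$-probability space, no condition is needed for sums or for real powers. The s-free sums are always essentially selfadjoint, and their reciprocal Cauchy transforms, whose values are now affiliated with $\B$, are the subordination functions (Theorems \ref{tracial} and \ref{tracialpower}).
\end{enumerate}
We also answer the question of Davis, Jekel and Wang affirmatively, and construct the corresponding sums over any $\B$ (Theorem \ref{trees} and Corollary \ref{scalar}). The main tool is a factorization of the sum as $(1-L)^*\hT(1-L)$ plus a bounded operator, where $\hT$ is block diagonal and $L$ is a bounded creation operator.

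Section 2 describes a single unbounded random variable. Section 3 treats tree convolutions and Boolean powers. Section 4 contains the main theorems. Section 5 deals with the tracial case, and Section 6 gives the examples.

\section{Preliminary}

\subsection{Unbounded operators on Hilbert modules}
We use two frameworks. Statements apply to both unless one is specified.
\begin{itemize}
\item[(C)] $\B$ is a unital $C^*$-algebra. A bimodule is a right Hilbert $\B$-module $\M$ with a unital $*$-homomorphism from $\B$ to the adjointable operators $L(\M)$. Density refers to the norm topology. See \cite{Lance}.
\item[(W)] $\B$ is a von Neumann algebra. Bimodules are self-dual, left actions and completely positive maps are normal, and direct sums and tensor products are self-dual completions. Density refers to the weak$^*$ topology. See \cite{Pa,Ri}.
\end{itemize}
Inner products are linear in the second variable.

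\begin{definition}
An operator $X$ on $\M$ is \emph{selfadjoint} if it is right $\B$-linear, densely defined and symmetric, and $\pm i-X$ are onto.
\end{definition}

In (C) these are the regular selfadjoint operators. In (W) they are the selfadjoint operators affiliated with $L(\M)$. The left action of $\B$ need not preserve $\Dom X$. We use the following standard facts.
\begin{itemize}
\item[(P1)] If $c\in L(\M)$ and $\pm\im c\geq\varepsilon>0$, then $c-X$ has an inverse in $L(\M)$, with norm at most $1/\varepsilon$ and adjoint $(c^*-X)^{-1}$.
\item[(P2)] If $V\in L(\M)$ is invertible and $C=C^*\in L(\M)$, then $V^*XV+C$ is selfadjoint on $V^{-1}\Dom X$.
\item[(P3)] Direct sums of selfadjoint operators are selfadjoint. On $\M\otimes_\B\mathcal N$, there is a selfadjoint operator $X\otimes1$ with resolvent $(i-X)^{-1}\otimes1$. It is the only selfadjoint extension of its restriction to the algebraic tensor product of $\Dom X$ and $\mathcal N$.
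\end{itemize}
For (P1), use $\|(c-X)x\|\geq\varepsilon\|x\|$ and Neumann series along the segment from $\pm i$ to $c$. For (P2), apply (P1) to $c=(V^*)^{-1}(\pm i-C)V^{-1}$.

A \emph{specified vector} is a vector $\xi\in\M$ with $\ip\xi\xi=1$ and $b\xi=\xi b$ for $b\in\B$. Then $\M=\B\xi\oplus\MC$. We write $Q$ for the projection onto $\MC$, and $\E=\ip{\xi}{\,\cdot\,\xi}$. A \emph{random variable} is a selfadjoint operator $X$ on a bimodule with a specified vector. Its \emph{distribution} is the collection of expectations of all words in $\B$ and $(\pm i-X)^{-1}$.

\subsection{Reciprocal Cauchy transforms}
Let $\HH_n^\pm$ be the set of $b\in M_n(\B)$ such that $\pm\im b$ is positive and invertible. Letting $X$ act entrywise on $M_n(\M)$ gives an $M_n(\B)$-valued random variable. Its Cauchy transform is
$$G_{X,n}(b)=\E_n[(b-X\otimes I_n)^{-1}],\qquad b\in\HH_n^\pm.$$
This amplification commutes with direct sums and tensor products of bimodules, as in \cite[Section 3]{Liu}. Hence identities proved for arbitrary $\B$ at level $1$ hold at every level, and we usually omit $n$. At level $n$, the map $\eta$ in (\ref{power}) is applied entrywise.

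\begin{definition}
Put $\U(X)=\{u\in\MC:\xi+u\in\Dom X\}$. We call $X$ \emph{admissible} if $\U(X)\neq\emptyset$.
\end{definition}

\begin{lemma}\label{mass}
A random variable $X$ is admissible if and only if $\delta(X)<1$, and then
$$\inf_{u\in\U(X)}\|u\|^2=\frac{\delta(X)}{1-\delta(X)}.$$
In {\rm(C)} we always have $\delta(X)=0$.
\end{lemma}
\begin{proof}
Let $f_y=y^2(y^2+X^2)^{-1}$ and $e_y=\E[f_y]$, so that $\|1-e_y\|$ decreases to $\delta(X)$. For $v\in\Dom X$ we have $\|v-f_yv\|\leq\|Xv\|/y$. In (C), density gives $f_y\xi\to\xi$ in norm, so $\delta(X)=0$.

If $\|1-e_y\|<1$, then $v=f_y\xi e_y^{-1}$ belongs to $\Dom X$, and $\ip\xi v=1$. Also $\ip vv\leq e_y^{-1}\leq(1-\|1-e_y\|)^{-1}$. Conversely, if $v=\xi+u$ with $u\in\U(X)$, then $c_y=\ip{f_y\xi}{v}\to1$ in norm. The Cauchy--Schwarz inequality gives $c_yc_y^*\leq\|v\|^2e_y$, so $1-\delta(X)\geq\|v\|^{-2}$. Since $\|v\|^2=1+\|u\|^2$, the formula follows.
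\end{proof}

\begin{lemma}\label{weyl}
If $G_X(b)$ is invertible for some $b\in\HH^+$, then $X$ is admissible. If $X$ is admissible, then $F_X(b)=G_X(b)^{-1}$ exists for all $b\in\HH^\pm$. Moreover, there is a unique $u(b)\in\U(X)$ with $(b-X)(\xi+u(b))\in\B\xi$, and
\begin{align}
(b-X)(\xi+u(b))&=\xi F_X(b),\label{eigen}\\
h_X(b)-h_X(c)^*&=\ip{u(c)}{(b-c^*)u(b)},\qquad b,c\in\HH^+\cup\HH^-.\label{kernel}
\end{align}
In particular, $h_X(b^*)=h_X(b)^*$ and
\begin{equation}\label{imag}
\im h_X(b)=\ip{u(b)}{(\im b)u(b)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $R=(b-X)^{-1}$. If $G_X(b)$ is invertible, then $R\xi G_X(b)^{-1}$ is the only vector in $R\xi\B$ whose inner product with $\xi$ is $1$. This gives admissibility, uniqueness and (\ref{eigen}).

Suppose that $u\in\U(X)$, and put $x=(b^*-X)(\xi+u)$. Then $\ip{R\xi}{x}=1$, so $\ip{R\xi}{R\xi}\geq\|x\|^{-2}$. Thus $\im G_X(b)=-\ip{R\xi}{(\im b)R\xi}$ is definite and invertible, and $G_X(b)$ is invertible.

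Finally, (\ref{eigen}) and the symmetry of $X$ give
$$F_X(b)-F_X(c)^*=\ip{\xi+u(c)}{(b-c^*)(\xi+u(b))},$$
which is (\ref{kernel}).
\end{proof}

\subsection{A matrix form for unbounded random variables}
A bounded random variable is a $2\times2$ matrix with respect to $\B\xi\oplus\MC$. When $\xi\notin\Dom X$, we use $\xi+u$ in place of $\xi$. The resulting formula (\ref{nev}) is a representation of Nevanlinna type; compare \cite{ATY}.

\begin{proposition}\label{form}
Let $u\in\U(X)$. Define $A:\M\to\MC$ by $Ax=Qx-u\ip\xi x$, and put
$$a=QX(\xi+u),\qquad q=\ip{\xi+u}{X(\xi+u)},\qquad T=QX|_{\Dom X\cap\MC}.$$
Then $T$ is selfadjoint on $\MC$ and, with equality of domains,
\begin{equation}\label{normal}
X=A^*TA+C,\qquad Cx=A^*a\ip\xi x+\xi\ip a{Ax}+\xi q\ip\xi x.
\end{equation}
Furthermore,
\begin{equation}\label{nev}
h_X(b)=\ip u{bu}-q-\ip{b^*u-a}{(b-T)^{-1}(bu-a)}.
\end{equation}
Conversely, given any $u,a\in\MC$, $q=q^*\in\B$ and selfadjoint $T$ on $\MC$, formula {\rm(\ref{normal})} defines an admissible random variable with data $(u,a,q,T)$.
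\end{proposition}
\begin{proof}
Every $x\in\M$ equals $(\xi+u)\ip\xi x+Ax$. Therefore $x\in\Dom X$ if and only if $Ax\in\Dom T$. As $A$ is continuous and onto, $\Dom T$ is dense. Clearly $T$ is symmetric. For $z=\pm i$ and $f\in\MC$, let $x=(z-X)^{-1}f$. By (\ref{eigen}), the vector $m=x-(\xi+u(z))\ip\xi x\in\Dom T$ satisfies $(z-T)m=f$. So $T$ is selfadjoint.

For $x=(\xi+u)c+m$ and $x'=(\xi+u)c'+m'$ with $m,m'\in\Dom T$, we have
$$\ip{x'}{Xx}=\ip{m'}{Tm}+\ip{m'}ac+c'^*\ip am+c'^*qc.$$
This proves (\ref{normal}).

Write $u(b)=u+m$. The equation $Q(b-X)(\xi+u+m)=0$ gives $m=-(b-T)^{-1}(bu-a)$. Taking the inner product of (\ref{eigen}) with $\xi+u$, we get
$$F_X(b)=b+\ip u{bu}-q+\ip{b^*u-a}m,$$
which is (\ref{nev}).

For the converse, let $\ell x=u\ip\xi x$. Then $\ell^2=0$ and
\begin{equation}\label{congruence}
A^*TA=(1-\ell)^*(0\oplus T)(1-\ell),
\end{equation}
so (P2) applies. The data are recovered using $A(\xi+u)=0$, $A|_{\MC}=1$ and $QA^*=1$.
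\end{proof}

\section{Tree convolutions and Boolean convolution powers}

\subsection{Sums associated with trees}
We recall the construction of \cite{Liu,JL}. Let $\I$ be a finite set, and let $X_j$ be a random variable on $(\M_j,\xi_j)$ for each $j\in\I$. A \emph{tree} is a set $\T$ of finite strings on $\I$, with consecutive letters distinct, such that $\emptyset\in\T$, and $s\in\T$ whenever $js\in\T$. Put
$$\M_\T=\bigoplus_{s\in\T}\MC_s,\qquad\MC_\emptyset=\B\xi,\qquad\MC_{j_1\cdots j_k}=\MC_{j_1}\otimes_\B\cdots\otimes_\B\MC_{j_k}.$$
For fixed $j$, the submodules $\MC_s\oplus\MC_{js}\cong\M_j\otimes_\B\MC_s$, with $js\in\T$, are mutually orthogonal. Let $\lambda_j^\T$ be the selfadjoint operator which is $X_j\otimes1$ on each of them and $0$ on the remaining summands. Define
$$S_\T=\sum_{j\in\I}\lambda_j^\T,\qquad\Dom S_\T=\bigcap_{j\in\I}\Dom\lambda_j^\T.$$
This operator is symmetric, but its domain is not always dense.

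Suppose that $u_j\in\U(X_j)$, and let $T_j$ be given by Proposition \ref{form}. For $m\in\MC_s$, put $L_jm=u_j\otimes m$ if $js\in\T$, and $L_jm=0$ otherwise. Let $L=\sum_jL_j\in L(\M_\T)$. Let $\hT$ be the selfadjoint direct sum of $0$ on $\B\xi$ and the operators $T_j\otimes1$ on $\MC_{js}$, for all $js\in\T$.

\begin{lemma}\label{factor}
There is $C=C^*\in L(\M_\T)$ such that
$$S_\T=(1-L)^*\hT(1-L)+C,\qquad\Dom S_\T=\{v:(1-L)v\in\Dom\hT\}.$$
If $1-L$ is invertible, then $S_\T$ is an admissible random variable.
\end{lemma}
\begin{proof}
By (P2) and (P3), formulas (\ref{normal}) and (\ref{congruence}) remain valid, with domains, after tensoring with $1_{\MC_s}$. The bounded operators involved, including $(1-\ell)^{-1}\otimes1$, are bounded uniformly in $s$. Taking the direct sum over $s$ gives
$$\lambda_j^\T=(Q_j-L_j)^*\hT(Q_j-L_j)+C_j$$
with equality of domains. Here $Q_j$ is the projection onto the summands whose strings begin with $j$, and $C_j$ is bounded and selfadjoint. Now $Q_j-L_j=Q_j(1-L)$. The finitely many projections $Q_j$ reduce $\hT$ and add up to $Q$. Summing over $j$ proves the first statement.

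If $1-L$ is invertible, then $S_\T$ is selfadjoint by (P2). The vector $v=(1-L)^{-1}\xi$ lies in its domain, and $\ip\xi v=1$ because $L^*\xi=0$.
\end{proof}

Vectors of the form $(1-L)^{-1}\xi$ occur in Haagerup's proof of the additivity of the $R$-transform \cite{Ha}.

For a letter $j\in\I\cap\T$, the \emph{branch} at $j$ is the tree $\T^j=\{s:sj\in\T\}$. For bounded variables, the next formula is the decomposition in \cite[Proposition 6.8]{JL}.

\begin{lemma}\label{branch}
Suppose that $S_\T$, and $X_j$ and $S_{\T^j}$ for all $j\in\I\cap\T$, are admissible random variables. Then
\begin{equation}\label{recursion}
F_{S_\T}(b)=b+\sum_{j\in\I\cap\T}h_{X_j}\big(F_{S_{\T^j}}(b)\big),\qquad b\in\HH_n^+.
\end{equation}
\end{lemma}
\begin{proof}
We have $\M_\T=\B\xi\oplus\bigoplus_j\M_{\T^j}\otimes_\B\MC_j$. In this decomposition, $\lambda_k^\T$ is $0\oplus\bigoplus_j\lambda_k^{\T^j}\otimes1$, except that, if $k\in\T$, its zero block on $\B\xi\oplus(\xi\otimes\MC_k)\cong\M_k$ is replaced by $X_k$.

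Let $w_j=F_{S_{\T^j}}(b)\in\HH^+$. By Lemma \ref{weyl}, there are $g_j\in\Dom S_{\T^j}$ and $m_j\in\U(X_j)$ with
$$\ip\xi{g_j}=1,\qquad(b-S_{\T^j})g_j=\xi w_j,\qquad X_j(\xi_j+m_j)=w_jm_j-\xi_jh_{X_j}(w_j).$$
The component of $g=\xi+\sum_jg_j\otimes m_j$ in $\M_k$ is $\xi_k+m_k$. Hence $g\in\Dom S_\T$, and
\begin{align*}
(b-S_\T)g&=\xi b+\sum_j\xi\otimes w_jm_j-\sum_j\big(\xi\otimes w_jm_j-\xi h_{X_j}(w_j)\big)\\
&=\xi\Big(b+\sum_jh_{X_j}(w_j)\Big).
\end{align*}
Lemma \ref{weyl} now gives (\ref{recursion}).
\end{proof}

\begin{theorem}\label{trees}
Let the $X_j$ be admissible. Suppose that $\T$ is finite, or that
$$\sum_{j\in\I}\frac{\delta(X_j)}{1-\delta(X_j)}<1.$$
Then $S_\T$ is an admissible random variable and {\rm(\ref{recursion})} holds. In {\rm(C)}, this applies to every tree and all random variables.
\end{theorem}
\begin{proof}
In the first case $L$ is nilpotent. In the second case, since the $L_j$ have orthogonal ranges, Lemma \ref{mass} lets us arrange that $\|L\|^2\leq\sum_j\|u_j\|^2<1$. The same is true for the branches. Apply Lemmas \ref{factor} and \ref{branch}.
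\end{proof}

\begin{corollary}\label{scalar}
Let $\B=\C$, and let the $X_j$ have arbitrary distributions $\mu_j$. Then $S_\T$ is selfadjoint on the intersection of the domains, and its distribution is the $\T$-convolution of the $\mu_j$ defined in \cite{DJW}.
\end{corollary}
\begin{proof}
The convolutions of \cite[Section 4]{DJW} satisfy (\ref{recursion}) and are weakly continuous under local convergence of trees. For finite trees, the result follows from Theorem \ref{trees} by induction on the height. In general, let $\T(k)$ consist of the strings in $\T$ of length at most $k$. Since each $\lambda_j^\T$ is an orthogonal direct sum, $S_{\T(k)}\oplus0\to S_\T$ pointwise on $\Dom S_\T$. As $S_\T$ is selfadjoint, the resolvents converge strongly. Hence the distributions converge weakly.
\end{proof}

\subsection{Operator valued Boolean convolution powers}
We apply the tensor product construction of \cite[Section 4.2]{Liu} to the data of Proposition \ref{form}. Let $\eta:\B\to\B$ be completely positive. Choose a bimodule $\mathcal H$ and $\zeta\in\mathcal H$ with $\ip\zeta{b\zeta}=\eta(b)$.

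\begin{proposition}\label{boolean}
Let $X$ be admissible, with data $(u,a,q,T)$. Let $Y$ be the random variable on $\B\xi\oplus(\MC\otimes_\B\mathcal H)$ with data $(u\otimes\zeta,a\otimes\zeta,\eta(q),T\otimes1)$. Then $h_Y=\eta\circ h_X$ at every matrix level, and $u'\otimes\zeta\in\U(Y)$ for every $u'\in\U(X)$.
\end{proposition}
\begin{proof}
For $x,x'\in\MC$ and $R\in L(\MC)$, we have $\ip{x\otimes\zeta}{Rx'\otimes\zeta}=\eta(\ip x{Rx'})$. Applying this to each matrix entry of (\ref{nev}) proves the first statement. The second holds because $u'-u\in\Dom T$.
\end{proof}

\section{Subordination convolution}

\subsection{The s-free additive convolution}
Let $\I=\{1,2\}$. Let $S$ be the sum associated with the tree of all alternating strings. It is the free sum of $X_1$ and $X_2$ on the reduced free product $\M$. Let $\T_j$ consist of $\emptyset$ and the alternating strings ending in $j$. The operators $S_j=S_{\T_j}$ are the two \emph{s-free sums}. For bounded variables they are the operators used in \cite[Section 7]{Liu}.

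The first two lemmas show that a single vector in $\Dom S$ can force $S_1$ and $S_2$ to be selfadjoint. The first is based on Woodbury's inversion formula. The second is in the spirit of Datko's theorem \cite{Da}, in which square integrability of orbits implies exponential decay.

\begin{lemma}\label{transverse}
In {\rm(W)}, let $T$ be selfadjoint on a module $\mathcal N$, and let $A\in L(\mathcal N)$. If $A\mathcal N+\Dom T=\mathcal N$, then $A^*TA$ is selfadjoint on $\{x:Ax\in\Dom T\}$.
\end{lemma}
\begin{proof}
Let $R=(i-T)^{-1}$. The row operator $(A\ \ R)$ is onto, so $AA^*+RR^*$ is invertible by the closed range theorem \cite[Theorem 3.2]{Lance}. Fix $y>\|A\|^2$, and put
$$K=(y-A^*A)^{-1},\qquad \Sigma=R-iAKA^*.$$
Then $-\im\Sigma=RR^*+AKA^*$ is positive and invertible, so $\Sigma$ is invertible. Given $f\in\mathcal N$, let $z=-i\Sigma^{-1}AKf$ and $x=-iK(f-A^*z)$. Then $Ax=Rz\in\Dom T$, and
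$$(iy-A^*TA)x=iK^{-1}x+A^*(i-T)Ax=f.$$
Replacing $T$ by $-T$, we see that both $\pm iy-A^*TA$ are onto. By symmetry they are injective, and their inverses are adjoint to each other. A vector orthogonal to the domain of $A^*TA$ is therefore annihilated by these inverses, and is zero. In (W), this means that the domain is dense. Thus $y^{-1}A^*TA$ is selfadjoint, and so is $A^*TA$.
\end{proof}

\begin{lemma}\label{onevector}
In {\rm(W)}, suppose that $v\in\Dom S$ and $\ip\xi v=1$. Then $X_1,X_2,S_1,S_2$ are admissible random variables.
\end{lemma}
\begin{proof}
Let $v_{j,r}$ be the component of $v$ at the unique string of length $r$ in $\T_j$, so that $v_{j,0}=\xi$. The component of $v$ in $\M_j$ belongs to $\Dom X_j$. Hence $u_j=v_{j,1}\in\U(X_j)$. We use these vectors in Lemma \ref{factor}. That lemma shows that the component of $v$ in $\M_{\T_j}$ belongs to $\Dom S_j$. By symmetry, it only remains to prove that $S_1$ is selfadjoint.

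For $s\in\T_1$, let $j(s)$ be the unique letter with $j(s)s\in\T_1$. Define $V_r\in L(\M_{\T_1})$ by
$$V_rm=v_{j(s),r}\otimes m,\qquad m\in\MC_s.$$
Then $V_0=1$, and $V_r^*V_r$ acts on $\MC_s$ as left multiplication by $\ip{v_{j(s),r}}{v_{j(s),r}}$. It follows that $\sum_{r=1}^NV_r^*V_r\leq\|v\|^2$, and therefore
\begin{equation}\label{average}
\Big\|\frac1N\sum_{r=1}^NV_r\Big\|\leq\frac{\|v\|}{\sqrt N}.
\end{equation}

In the free product, $(1-L)v=(i-\hT)^{-1}e$ for some $e\in\M$. Let $e_{j,r}$ be the components of $e$. For $r\geq1$ and $m\in\MC_s\subset\M_{\T_1}$, we obtain
$$(V_r-LV_{r-1})m=(i-\hT)^{-1}(e_{j(s),r}\otimes m).$$
The map $m\mapsto e_{j(s),r}\otimes m$ defines an element of $L(\M_{\T_1})$. Hence the range of $V_r-LV_{r-1}$ is contained in $\Dom\hT$. Consequently, the range of
$$1-V_r=\sum_{k=1}^r\big((1-L)V_{k-1}-(V_k-LV_{k-1})\big)$$
is contained in $(1-L)\M_{\T_1}+\Dom\hT$. The same is true of $1-\frac1N\sum_{r=1}^NV_r$, which is invertible for $N>\|v\|^2$ by (\ref{average}). Lemmas \ref{transverse} and \ref{factor} show that $S_1$ is selfadjoint.
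\end{proof}

For $u\in\MC_j$, let $\Phi_u(c)=\ip u{cu}$. This is a completely positive map on $\B$ of norm $\|u\|^2$.

\begin{theorem}\label{main}
For random variables $X_1,X_2$, the following are equivalent.
\begin{itemize}
\item[(a)] There is $v\in\Dom S$ with $\ip\xi v=1$.
\item[(b)] $X_1,X_2$ are admissible, and {\rm(\ref{system})} has a solution in $\HH_n^+\times\HH_n^+$ for some $n$ and some $b\in\HH_n^+$.
\item[(c)] There are $u_j\in\U(X_j)$ such that $\Phi_{u_1}\circ\Phi_{u_2}$ has spectral radius less than $1$.
\item[(d)] $X_1,X_2,S,S_1,S_2$ are admissible random variables.
\end{itemize}
These conditions hold if $\delta(X_1)+\delta(X_2)<1$, and hence always in {\rm(C)}. When they hold, the following statements are true for every $n$ and every $b\in\HH_n^+$.
\begin{enumerate}
\item The unique solution of {\rm(\ref{system})} in $\HH_n^+\times\HH_n^+$ is
$$\omega_1(b)=F_{S_2}(b),\qquad\omega_2(b)=F_{S_1}(b).$$
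\item $F_S(b)=F_{X_1}(\omega_1(b))=F_{X_2}(\omega_2(b))=\omega_1(b)+\omega_2(b)-b$.
\item The compression of $(b-S)^{-1}$ to $\M_j=\B\xi\oplus\MC_j$ is $(\omega_j(b)-X_j)^{-1}$.
\item From any point of $\HH_n^+$, the iterates of $w\mapsto b+h_{X_2}(b+h_{X_1}(w))$ converge to $\omega_1(b)$ in norm at a geometric rate.
\end{enumerate}
\end{theorem}
\begin{proof}
Let (b$_1$) be condition (b) with $n=1$. Write $u_j(\cdot)$ for the function associated with $X_j$ in Lemma \ref{weyl}.

(b$_1$)$\Rightarrow$(c). Put $u_j=u_j(\omega_j)$ and $y_j=\im\omega_j$. Choose $\theta\in(0,1)$ with $y_j-\im b\leq\theta y_j$ for $j=1,2$. By (\ref{system}) and (\ref{imag}),
\begin{equation}\label{contract}
\Phi_{u_1}(y_1)=y_2-\im b\leq\theta y_2,\qquad\Phi_{u_2}(y_2)=y_1-\im b\leq\theta y_1.
\end{equation}
Thus $(\Phi_{u_1}\Phi_{u_2})^k(1)\leq\theta^{2k}\|y_2^{-1}\|y_2$. A completely positive map attains its norm at $1$, so (c) follows.

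(c)$\Rightarrow$(d). On each of the three trees, $L_1^2=L_2^2=0$. Hence $L^k$ is the sum of two alternating products, and each of them satisfies
$$\|L_{j_k}\cdots L_{j_1}\|^2\leq\|u_{j_k}\otimes\cdots\otimes u_{j_1}\|^2=\|\Phi_{u_{j_1}}\cdots\Phi_{u_{j_k}}(1)\|.$$
The right side decays geometrically. Therefore $1-L$ is invertible, and Lemma \ref{factor} applies.

(d)$\Rightarrow$(a) is immediate. For (d)$\Rightarrow$(b$_1$), note that the only branch of $\T_1$ is $\T_2$, and vice versa. By Lemma \ref{branch}, the pair $(F_{S_2}(b),F_{S_1}(b))$ solves (\ref{system}) for all $n$ and $b$. This argument uses only $X_1,X_2,S_1,S_2$.

If $\delta_j=\delta(X_j)$ satisfy $\delta_1+\delta_2<1$, then $\delta_1\delta_2<(1-\delta_1)(1-\delta_2)$. Lemma \ref{mass} provides $u_j\in\U(X_j)$ with $\|u_1\|\|u_2\|<1$, so (c) holds. In particular, all the conditions hold in (C). In (W), Lemma \ref{onevector} and the preceding paragraph give (a)$\Rightarrow$(b$_1$).

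Suppose that (b) holds at level $n$. The implications already proved give (a) for the amplified variables. The $(1,1)$ entry of the resulting vector in $M_n(\M)$ gives (a) for $X_1,X_2$. This completes the proof of the equivalence.

From now on, define $\omega_j=\omega_j(b)$ by the formulas in (1). The branches of the free tree at $1$ and $2$ are $\T_2$ and $\T_1$. Hence Lemma \ref{branch} gives $F_S(b)=b+h_{X_1}(\omega_1)+h_{X_2}(\omega_2)$. Together with (\ref{system}), this proves (2).

For (3), take $j=1$ and identify $\M$ with $\M_{\T_2}\otimes_\B\M_1$. The two summands of $S$ become $\lambda_k^{\T_2}\otimes1$, $k=1,2$, except that the zero block of $\lambda_1^{\T_2}\otimes1$ on $\xi\otimes\M_1$ is replaced by $X_1$. Choose $g\in\Dom S_2$ with $\ip\xi g=1$ and $(b-S_2)g=\xi\omega_1$. Given $m\in\M_1$, let $x=(\omega_1-X_1)^{-1}m$. Then $g\otimes x\in\Dom S$, and
$$(b-S)(g\otimes x)=\xi\otimes(\omega_1-X_1)x=\xi\otimes m.$$
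The component of $g\otimes x$ in $\xi\otimes\M_1$ is $\xi\otimes x$. This proves (3).

For (4), let $j_k=1$ for even $k$ and $j_k=2$ for odd $k$. Starting from $w_0\in\HH^+$, put
$$w_{k+1}=b+h_{X_{j_k}}(w_k),\quad d_k=w_k-\omega_{j_k},\quad x_k=u_{j_k}(\omega_{j_k}^*),\quad z_k=u_{j_k}(w_k).$$
By (\ref{kernel}), $d_{k+1}=\ip{x_k}{d_kz_k}$, so
$$d_k=\ip{x_0\otimes\cdots\otimes x_{k-1}}{d_0z_0\otimes\cdots\otimes z_{k-1}}.$$
By (\ref{imag}) and (\ref{contract}), we have
$$\ip{x_k}{y_{j_k}x_k}=\im h_{X_{j_k}}(\omega_{j_k})\leq\theta y_{j_{k+1}},\qquad\ip{z_k}{(\im w_k)z_k}\leq\im w_{k+1}.$$
Iterating these inequalities shows that the squared norms of the two tensors are $O(\theta^k)$ and $O(\|w_k\|)$, respectively. Hence $\|d_k\|^2\leq K\theta^k(1+\|d_k\|)$ with $K$ independent of $k$, and $\|d_k\|=O(\theta^{k/2})$. This proves (4). It also proves the uniqueness in (1), since the first coordinate of any solution is a fixed point of the map in (4).
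\end{proof}

\begin{proposition}\label{law}
Under the hypotheses of Theorem \ref{trees} or the conditions of Theorem \ref{main}, the distributions of the sums considered there depend only on the distributions of the $X_j$.
\end{proposition}
\begin{proof}
Let $\M_j'$ be the closed submodule generated by $\xi_j$ under $\B$ and $(\pm i-X_j)^{-1}$. Then $X_j$ restricts to a random variable $X_j'$ on $\M_j'$. Its domain is dense because the operators $y^2(y^2+X_j^2)^{-1}$ preserve $\M_j'$ and tend pointwise to $1$. The triple $(\M_j',\xi_j,X_j')$ is determined up to a unitary by the distribution of $X_j$.

The variables $X_j'$ and $X_j$ have the same Cauchy transforms and the same mass at infinity. So the sum $S_\T'$ is also selfadjoint, on $\M_\T'\subset\M_\T$. Since $S_\T'\subset S_\T$, its resolvents are restrictions of those of $S_\T$, and the two distributions agree.
\end{proof}

Thus the s-free additive convolution is a well-defined operation on these unbounded distributions.

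\subsection{Operator valued free convolution powers}

\begin{theorem}\label{powers}
Let $X$ be admissible, let $\eta$ be completely positive, and put $\alpha=1+\eta$. The following are equivalent.
\begin{itemize}
\item[(a)] Equation {\rm(\ref{power})} has a solution in $\HH_n^+$ for some $n$ and some $b\in\HH_n^+$.
\item[(b)] There is $u\in\U(X)$ such that $\eta\circ\Phi_u$ has spectral radius less than $1$.
\end{itemize}
These conditions hold if $\|\alpha\|\delta(X)<1$, and hence always in {\rm(C)}.

When they hold, the s-free sum $Z$ of two copies of the variable $Y$ of Proposition \ref{boolean} is an admissible random variable. For every $n$ and $b\in\HH_n^+$, the unique solution of {\rm(\ref{power})} in $\HH_n^+$ is $\omega(b)=F_Z(b)$. Moreover, there is an admissible random variable $X_\alpha$ with
\begin{equation}\label{linear}
F_{X_\alpha}(b)=F_X(\omega(b)),\qquad b-F_{X_\alpha}(b)=\alpha\big(\omega(b)-F_X(\omega(b))\big).
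\end{equation}
\end{theorem}
\begin{proof}
Since $h_Y=\eta\circ h_X$, an element $\omega$ solves (\ref{power}) if and only if $(\omega,\omega)$ solves (\ref{system}) for the pair $(Y,Y)$. Also $\Phi_{u\otimes\zeta}=\eta\circ\Phi_u$. Thus either (a) or (b) implies that Theorem \ref{main} applies to $(Y,Y)$. The two s-free sums of this pair are unitarily equivalent, so $F_Z(b)$ is the unique solution of (\ref{power}) for all $n$ and $b$. In particular, (a) holds.

At level $1$, put $u=u(\omega)$ and $y=\im\omega$. Taking imaginary parts in (\ref{power}) gives $\eta\Phi_u(y)=y-\im b\leq\theta y$ for some $\theta<1$. So (b) holds as well.

We have $\|\alpha\|=1+\|\eta\|$. Hence $\|\alpha\|\delta(X)<1$ is equivalent to $\|\eta\|\delta(X)<1-\delta(X)$, which implies (b) by Lemma \ref{mass}.

Finally, let $X_\alpha$ be the sum of $X$ and $Z$ associated with the monotone tree $\{\emptyset,1,2,21\}$. By Theorem \ref{trees}, it is an admissible random variable, and
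$$F_{X_\alpha}(b)=b+h_X(F_Z(b))+h_Z(b)=F_X(\omega(b)).$$
The second identity in (\ref{linear}) is a rearrangement of (\ref{power}).
\end{proof}

Where the Voiculescu transforms are defined, they satisfy $\phi_X(F_X(w))=w-F_X(w)$. Then (\ref{linear}) reads $\phi_{X_\alpha}=\alpha\circ\phi_X$, which is the defining relation of the free convolution power in \cite{ABFN}.

\section{Subordination convolution in tracial probability spaces}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Suppose that $\A$ is generated by von Neumann subalgebras $\A_1,\A_2$ which are free over a common von Neumann subalgebra $\B$. All conditional expectations preserve $\tau$. The affiliated operators form a topological $*$-algebra $\widetilde\A\supset L^2(\A)$ under convergence in measure \cite{Ne}. Its positive cone is closed, and on bounded subsets of $\A$ the measure, strong and $L^2$ topologies agree.

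Inversion is continuous on the invertible elements of $\widetilde\A$. It suffices to check this at $1$. If $x$ is invertible and $\|(x-1)e\|\leq\varepsilon<1$ for a projection $e$, then the range projection $e'$ of $xe$ satisfies $\tau(e')=\tau(e)$ and $\|(x^{-1}-1)e'\|\leq\varepsilon/(1-\varepsilon)$.

In this section we regard random variables on $\M$ as selfadjoint operators on the Hilbert space $\M\otimes_\B L^2(\B)$ which commute with the right action of $\B$; see \cite{Ri}. Write
$$L^2(\A)=L^2(\B)\oplus H_1\oplus H_2,\qquad N_j=L^2(\B)\oplus H_j,$$
where $H_j$ is spanned by the alternating products of centered elements whose last factor lies in $\A_j$. Let $P$ and $P^\circ$ be the projections onto $N_1$ and $H_1$. Then $P$ commutes with the left action of $\A_1$, and $P^\circ$ commutes with that of $\A_2$.

For selfadjoint $X_j\in\widetilde{\A_j}$, the s-free sum on $N_1$ is
$$S_1f=X_1f+X_2f^\circ,\qquad f=f_0+f^\circ\in L^2(\B)\oplus H_1,$$
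defined when $f\in\Dom X_1$ and $f^\circ\in\Dom X_2$. The operator $S_2$ is defined symmetrically.

We cannot expect $\B$-valued subordination functions here. For instance, if $X_1\in\widetilde\B$ and $X_2=0$, then $\omega_2(b)=b-X_1$. The resolvent identities in the next theorem go back to \cite{V00}, and are used for affiliated operators in \cite{BBL}. The new assertions are the essential selfadjointness and the realization of the $\omega_j$.

\begin{theorem}\label{tracial}
Let $X_j\in\widetilde{\A_j}$ be arbitrary selfadjoint operators. Then $S_1$ and $S_2$ are essentially selfadjoint. For $b\in\HH_n^+$, the inverses
$$\omega_1(b)=G_{\overline{S_2}}(b)^{-1},\qquad\omega_2(b)=G_{\overline{S_1}}(b)^{-1}$$
exist in $M_n(\widetilde\B)$. They satisfy $\im\omega_j(b)\geq\im b$ and
\begin{align*}
\E_{\A_j}[(b-X_1-X_2)^{-1}]&=(\omega_j(b)-X_j)^{-1},\\
\E_\B[(b-X_1-X_2)^{-1}]&=(\omega_1(b)+\omega_2(b)-b)^{-1}.
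\end{align*}
\end{theorem}
\begin{proof}
Choose projections $e_k\in\A$ increasing to $1$, with $X_1e_k$ and $X_2e_k$ bounded. For $x\in e_k\A$, we have $Px\in\Dom S_1$ and $S_1Px=PX_1x+P^\circ X_2x$. In particular, $S_1$ is densely defined.

Suppose that $S_1^*f=zf$, where $z=\pm i$. Then
$$\tau\big((f^*X_1+(f^\circ)^*X_2-\bar zf^*)x\big)=0,\qquad x\in e_k\A.$$
Letting $k\to\infty$, we obtain $X_1f+X_2f^\circ=zf$ in $\widetilde\A$. Multiply on the left by $f^*$. As $f^*X_1f$ and $(f^\circ)^*X_2f^\circ$ are selfadjoint in $\widetilde\A$, it follows that
$$(\im z)f^*f=\im(f_0^*X_2f^\circ).$$
Since $X_2f_0\in\widetilde{\A_2}$, there are projections $c_k\in\A_2$ increasing to $1$ with $X_2f_0c_k\in\A_2$. Because $f^\circ\perp L^2(\A_2)$, we get
$$(\im z)\|fc_k\|_2^2=\im\tau\big((X_2f_0c_k)^*f^\circ c_k\big)=0.$$
So $f=0$, and $S_1$ is essentially selfadjoint. Its closure commutes with the right action of $\B$. The same argument applies to $S_2$.

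Let $R=(b-\overline{S_j})^{-1}$. Then $\im\ip x{Rx}=-\ip{Rx}{(\im b)Rx}<0$ for $x\neq0$. Hence its compression $G_{\overline{S_j}}(b)$ is injective, and is invertible in $M_n(\widetilde\B)$.

Put $X_j^{(r)}=X_j1_{[-r,r]}(X_j)$. The corresponding sums $S_j^{(r)}$ converge to $S_j$ pointwise on the core $\Dom S_j$. Their resolvents at $b$ are uniformly bounded, and therefore converge strongly to $R$. It follows that $\omega_j^{(r)}(b)\to\omega_j(b)$ in measure, and that $\im\omega_j(b)\geq\im b$.

Also $R_r=(b-X_1^{(r)}-X_2^{(r)})^{-1}$ converges boundedly in measure to $(b-X_1-X_2)^{-1}$, so its conditional expectations converge in measure. By Theorem \ref{main},
$$(\omega_j^{(r)}(b)-X_j^{(r)})\E_{\A_j}[R_r]=1,\qquad(\omega_1^{(r)}(b)+\omega_2^{(r)}(b)-b)\E_\B[R_r]=1.$$
Passing to the limit finishes the proof.
\end{proof}

We turn to real powers $t>1$. Let $X\in\widetilde{\A_1}$ be selfadjoint. Let $D$ act as $\sqrt{t-1}$ on $L^2(\B)$ and as $1$ on $L^2(\A_1)\ominus L^2(\B)$. Put $Y=DXD$. If $X$ is bounded, then (\ref{nev}) with $u=0$ gives $h_Y=(t-1)h_X$. Let $Z$ be the s-free sum of two copies of $Y$, acting on
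$$\bigoplus_{k\geq0}E_k,\qquad E_k=(\MC_1)^{\otimes_\B k}\otimes_\B L^2(\B).$$
Theorem \ref{tracial} does not apply to $Z$, because $Y$ need not belong to a tracial probability space. We use a compression by a free projection instead, as in the Nica--Speicher model for free convolution powers \cite{NS}.

\begin{theorem}\label{tracialpower}
The operator $Z$ is essentially selfadjoint. For $b\in\HH_n^+$, the inverse $\omega(b)=G_{\overline Z}(b)^{-1}$ exists in $M_n(\widetilde\B)$. It is the limit in measure of the subordination functions for the $t$-th free convolution powers of $X1_{[-r,r]}(X)$. It satisfies $\im\omega(b)\geq\im b$ and
$$\omega(b)=b+(t-1)\big(\E_\B[(\omega(b)-X)^{-1}]^{-1}-\omega(b)\big).$$
\end{theorem}
\begin{proof}
Take $\A_2=\B\otimes\C^2$, with a projection $p\in1\otimes\C^2$ of trace $1/t$, and let $\A=\A_1*_\B\A_2$. The bimodule $\MC_2$ is spanned by the central unit vector $e=(tp-1)/\sqrt{t-1}$. Thus $H_1=\bigoplus_{k\geq1}(E_k\oplus(e\otimes E_k))$. The formulas
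$$Jx_0=\sqrt{t-1}\,x_0,\qquad Jx_k=x_k+\sqrt{t-1}\,e\otimes x_k\quad(k\geq1)$$
define a bounded invertible map from $\bigoplus_kE_k$ onto $N=L^2(\B)\oplus pH_1$.

On $N_1$, the operator $X$ is the direct sum of its actions on $E_0\oplus E_1$ and on $(e\otimes E_k)\oplus E_{k+1}$ for $k\geq1$. The component of $Jx$ in the $k$-th block is $(\sqrt{t-1}\,x_k,x_{k+1})$. Hence $Z=J^*X_NJ$ with equality of domains, where $X_N$ is the compression of $X$ to $N$, defined on $N\cap\Dom X$. It suffices to show that $X_N$ is essentially selfadjoint.

Choose projections $e_k\in\A$ increasing to $1$ with $Xpe_k$ bounded. We have $P(pL^2(\A))=N$, since $P^\circ$ commutes with $p$ and $P(pc)=c/t$ for $c\in\B$. So the vectors $Px$, for $x\in\bigcup_kpe_k\A$, are dense in $N$, and they belong to $\Dom X_N$.

Suppose that $X_N^*f=zf$ with $z=\pm i$, and write $f=f_0+f^\circ$. Testing against these vectors shows that $g=(z-X)f\in\widetilde\A$ satisfies $pg=0$. Moreover, $\im(f^*g)=(\im z)f^*f$. Since $f_0$ commutes with $p$ and $pf^\circ=f^\circ$, we have $fp=pfp$. Hence $pf^*g=0$, which gives $fp=0$. Now $f_0p\in L^2(\A_2)$ and $f^\circ p\perp L^2(\A_2)$, so $f_0p=0$, and thus $f_0=0$. Then $f=pf$, so $f^*g=0$ and $f=0$. This proves essential selfadjointness.

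For the truncations $X^{(r)}$, the operators $Z^{(r)}=J^*X_N^{(r)}J$ converge to $Z$ pointwise on $\Dom Z$. As in Theorem \ref{tracial}, $\omega(b)$ exists, $\omega^{(r)}(b)\to\omega(b)$ in measure, and $\im\omega(b)\geq\im b$. In particular, $\omega(b)-X$ is invertible, and $(\omega^{(r)}(b)-X^{(r)})^{-1}$ converges to its inverse boundedly in measure. By Theorem \ref{main}, $\omega^{(r)}(b)$ solves (\ref{power}) for $X^{(r)}$ with $\eta=t-1$, that is,
$$(t\omega^{(r)}(b)-b)\,\E_\B[(\omega^{(r)}(b)-X^{(r)})^{-1}]=t-1.$$
Letting $r\to\infty$ gives the required equation.
\end{proof}

\section{Optimality}

In (W), without a trace, the hypotheses of Section 4 cannot be dropped, and the two numerical bounds cannot be improved.

\begin{proposition}\label{sharp}
Let $\B=\ell^\infty(\N,B(\ell^2))$, where $\N=\{1,2,\dots\}$.
\begin{enumerate}
\item For every $d\in(0,1)$, there are admissible random variables with $\delta(X_1)=d$ and $\delta(X_2)=1-d$ such that none of $S,S_1,S_2$ is densely defined. The system {\rm(\ref{system})} has no solution in $\HH_n^+\times\HH_n^+$ for any $n$ and $b\in\HH_n^+$.
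\item For every $t>1$, there is an admissible random variable with $\delta(X)=1/t$ such that {\rm(\ref{power})}, with $\alpha=t$, has no solution in $\HH_n^+$ for any $n$ and $b\in\HH_n^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
By a theorem of von Neumann (see \cite{FW}), there are injective positive operators $K,K'\in B(\ell^2)$ whose ranges intersect only in $0$. Let $\MC$ be the right module $\B$ with the left action $(b\cdot m)(k)=b(k+1)m(k)$. For $\rho>0$, let $X(\rho)$ be the random variable with data $(u,0,0,T)$, where
$$u(1)=0,\quad T(1)=(K')^{-1},\qquad u(k)=\rho,\quad T(k)=2^kK^{-1}\quad(k\geq2).$$
By Lemma \ref{mass}, $\delta(X(\rho))\leq\rho^2/(1+\rho^2)$.

(1) Take $X_j=X(\rho_j)$, where $\rho_1^2=d/(1-d)$ and $\rho_2=1/\rho_1$. A summand $\MC_s$ of length $k$ is a copy of $\B$ whose left action is shifted by $k$. Let $v$ belong to $\Dom S$ or $\Dom S_1$. Let $x_k\in B(\ell^2)$ be the first coordinate of its component at the string $j_k\cdots j_1\in\T_1$. The partial sums of $\sum_kx_k^*x_k$ are bounded, so $x_k\to0$ strongly.

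By Lemma \ref{factor}, there is a bounded sequence $(z_k)$ in $B(\ell^2)$ such that
$$x_1=K'z_1,\qquad x_k-\rho_{j_k}x_{k-1}=2^{-k}Kz_k\quad(k\geq2).$$
Put $\pi_1=1$ and $\pi_k=\rho_{j_2}\cdots\rho_{j_k}\in\{1,\rho_2\}$. Dividing by $\pi_k$ and summing, we obtain
$$K'z_1=x_1=-K\sum_{k\geq2}2^{-k}\pi_k^{-1}z_k.$$
Hence $x_1=0$. The nonzero weak$^*$ continuous map $v\mapsto x_1$ thus vanishes on $\Dom S$ and on $\Dom S_1$, so these domains are not dense. The argument for $S_2$ is the same.

By Theorem \ref{main}, the system (\ref{system}) has no solution, and $\delta(X_1)+\delta(X_2)\geq1$. Since $\delta(X_1)\leq d$ and $\delta(X_2)\leq1-d$, both are equalities.

(2) Take $X=X((t-1)^{-1/2})$, so that $\delta(X)\leq1/t$. By (\ref{nev}), $(t-1)h_X=h_{X(1)}$. A solution of (\ref{power}) would therefore contradict (1) with $d=1/2$. Theorem \ref{powers} now forces $\delta(X)=1/t$.
\end{proof}

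\begin{remark}
In the bounded case, a subordination function determines the distribution of any bounded variable which realizes it. For unbounded variables, Proposition \ref{law} takes the place of this statement, which fails by the phenomenon observed in \cite{Wi}.

To see the failure directly, let $X$ be a standard Cauchy variable acting on the second factor of $\B\otimes L^2(\mathbb R,\frac{dx}{\pi(1+x^2)})$. Then $h_X=i$ on every $\HH_n^+$. Apply Proposition \ref{boolean} with $u=u(i)$ and a unital $\eta$. We get $h_Y=i$ on every $\HH_n^+$, while
$$4\,\E[(-i-Y)^{-1}c\,(i-Y)^{-1}]=c+\eta(c),\qquad c\in\B.$$
Thus different unital maps $\eta$ give different distributions with the same matricial reciprocal Cauchy transform $b+i$. This function is $\omega_2$ for the pair $(X,0)$.
\end{remark}

\end{document}
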